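\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{definition}{Definition}[section]
\def\pf{\medskip\noindent{\bf Proof.}~~}
\def\N{\mathcal{N}}

\begin{document}

\title{Supersaturation for friendship graphs and intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supersaturation problem asks for the minimum number of copies of a graph $F$ in a graph of given order and size. Let $F$ consist of $k\ge2$ cliques of order $p+1\ge3$ sharing one vertex. In this paper, we determine this minimum asymptotically for every size from $ex(n,F)+1$ to $ex(n,F)+\delta n^2$, where $\delta=\delta(F)>0$. This was known only for two triangles and $o(n^2)$ additional edges, by a theorem of Kang, Makai and Pikhurko (2020). For friendship graphs we also find the exact minimum when the number of additional edges lies between a large constant and $\delta n$, and show that the optimal graphs change their form at $k=5$. As a consequence, a conjecture of Falgas-Ravry, Markstr\"om and Zhao (2021) on triangle-degrees holds on an interval of densities starting at $1/2$.
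\end{abstract}

\section{Introduction}

For a graph $G$, let $e(G)$ be its number of edges and $G[X]$ the subgraph induced by $X\subseteq V(G)$. We write $G+H$ for the join of $G$ and $H$, and $kH$ for the union of $k$ disjoint copies of $H$. An {\it $r$-matching} is a set of $r$ disjoint edges. The {\it Tur\'an graph} $T_p(n)$ is the balanced complete $p$-partite graph of order $n$, and $t_p(n)=e(T_p(n))$. Set $z_+=\max\{z,0\}$. Throughout, $k\ge2$ and $p\ge2$ are fixed, and
$$F=K_1+kK_p,\qquad s=n/p,\qquad a=k(p-2).$$
For $p=2$, $F$ is the {\it friendship graph} with $k$ triangles, and for $k=p=2$ it is the {\it bowtie}. The vertex common to the $k$ cliques is the {\it center} of $F$. We denote by $\N(G)$ the number of copies of $F$ in $G$. Unless stated otherwise, implied constants depend only on $k$ and $p$.

The largest size of an $F$-free graph of order $n$ is denoted by $ex(n,F)$. It was found by Erd\H{o}s et al. for $p=2$ and by Chen et al. in general.

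\begin{Theorem}[Erd\H{o}s et al. \cite{EFGG}, Chen et al. \cite{CGPW}]\label{turan}
For large $n$, $ex(n,F)=t_p(n)+g(k)$, where $g(k)=k^2-k$ for odd $k$ and $g(k)=k^2-\frac32k$ for even $k$.
\end{Theorem}

Once the Tur\'an number is known, one asks how many copies are forced by more edges. Define
$$h(n,m)=\min\{\N(G):~|V(G)|=n,~e(G)=t_p(n)+m\},$$
and call a graph attaining this minimum {\it optimal}. The corresponding problem for a single clique goes back to Rademacher and Erd\H{o}s. Lov\'asz and Simonovits \cite{LS} solved it for $m=o(n^2)$, and the asymptotic answer at all densities is due to Razborov \cite{Raz}, Nikiforov \cite{Nik} and Reiher \cite{Rei}. Mubayi \cite{Mub} and Pikhurko and Yilma \cite{PY} treated color-critical graphs, whose chromatic number can be lowered by deleting one edge. The first graph outside this class to be studied in this way was the bowtie.

\begin{Theorem}[Kang, Makai and Pikhurko \cite{KMP}]\label{bowtie}
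Let $k=p=2$, $n\to\infty$ and $2\le m=o(n^2)$. Then every optimal graph contains $T_2(n)$, and $h(n,m)$ is given asymptotically by an explicit formula. In particular, $h(n,m)=(\frac98+o(1))m^2n$ if $m/n\to\infty$.
\end{Theorem}

Later, Ma and Yuan \cite{MY} handled a family which includes disjoint unions of cliques and the Petersen graph. Apart from the color-critical graphs, no member of their family has a vertex whose deletion lowers the chromatic number, so $F$ does not belong to it. To our knowledge, the supersaturation problem has remained open for every graph in Theorem \ref{turan} other than the bowtie. We solve it for all of them in the range $m\le\delta n^2$. The statement needs some more notation.

Given a partition $V_1,\ldots,V_p$ of the vertices of a graph, an edge is {\it inner} if it lies within a class, and a nonadjacent pair is {\it missing} if its ends are in different classes. A vertex $v$ {\it sees} an inner edge if this edge lies outside the class of $v$ and both its ends are adjacent to $v$.

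\begin{definition}
For $0\le j\le k$, a seed of type $j$ consists of a vertex $v$, called its center, $j$ inner edges incident with $v$, and a $(k-j)$-matching of inner edges seen by $v$.
\end{definition}

\begin{definition}
An $m$-pattern is a graph with a partition into $p$ possibly empty classes, which has exactly $m$ more inner edges than missing pairs and has no seed of type at least $2$. Its cost is the number of seeds of type $1$, plus the sum over all classes of the number of $k$-matchings of inner edges avoiding that class. Let $c(m)$ be the least cost of an $m$-pattern.
\end{definition}

An $m$-matching inside one class shows that $c(m)\le(p-1)\binom mk$. Since each vertex of a pattern meets at most $k-1$ inner edges, a cheapest pattern has $O(m)$ inner edges and missing pairs. Thus $c(m)$ is given by a finite minimization which does not involve $n$.

Let $b_j$ be the piecewise linear function on $[0,\infty)$ which interpolates the values $b_j(d)=\binom dj$ at the integers. For $\lambda>0$ and $x\in[0,\infty)^p$, set
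$$\Psi_\lambda(x)=\sum_{i=1}^p\sum_{j=0}^k\frac{b_j(2\lambda x_i)}{\lambda^j\,(k-j)!}\Big(\sum_{l\ne i}x_l\Big)^{k-j},\qquad
\Phi(\lambda)=\min_{x_1+\cdots+x_p=1}\Psi_\lambda(x).$$
The terms with $j=0$ show that $\Phi$ is bounded away from $0$. Finally, let
$$D=\frac{p+1}{n}\sum_{j=1}^{\lfloor(p+1)/2\rfloor}\frac{p!}{j!\,(j-1)!\,(p+1-2j)!}\Big(\frac mp\Big)^js^{p+1-2j}.$$
For $p=2$, this is $D=3m/2$. We can now state our main result.

\begin{Theorem}\label{main}
For all $k,p\ge2$ there is a $\delta>0$ such that the following hold as $n\to\infty$.

(1) If $m>g(k)$ is fixed, then $h(n,m)=c(m)s^{a+1}+O_m(n^a)$, and $c(m)>0$.

(2) If $m\to\infty$ and $m=o(n^2)$, then $h(n,m)=(1+o(1))\,\Phi(m/s)\,s^{a+1}m^k$.

(3) If $m/n\to\infty$ and $m\le\delta n^2$, then $h(n,m)=(1+o(1))\,nD^k/k!$.
\end{Theorem}

Part (3) covers an interval of edge densities, and so goes beyond Theorem \ref{bowtie} even for the bowtie. For friendship graphs we also have an exact result. Let $\psi_k(m)$ be the least number of $k$-matchings in a graph with $m$ edges and maximum degree at most $k-1$.

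\begin{Theorem}\label{exact}
Let $p=2$. For each $k\ge2$ there are $m_0$ and $\delta>0$ such that the following hold for $m_0\le m\le\delta n$.

(1) If $k\le4$, then $h(n,m)=\lfloor n/2\rfloor\,\psi_k(m)$.

(2) If $k\ge5$, then the optimal graph is unique. It is obtained from $T_2(n)$ by adding a $\lceil m/2\rceil$-matching to a class of size $\lfloor n/2\rfloor$ and a $\lfloor m/2\rfloor$-matching to the other class.
\end{Theorem}

For $k\ge5$, the value of $h(n,m)$ can be read from (\ref{count}) below. In this case the optimal graph does not contain the extremal graphs of \cite{EFGG}, as these have two adjacent edges each lying in at least $\lfloor n/2\rfloor$ triangles. So adding edges to them is not optimal, in contrast with the bowtie. Graphs with such behavior were first constructed by Ma and Yuan \cite{MY}; see also \cite{CY}.

Theorem \ref{main} also bears on a local version of Rademacher's problem. Let $\tau(\rho)$ be the largest number such that every graph with $n$ vertices and at least $\rho\binom n2$ edges has a vertex in at least $(\tau(\rho)-o(1))\binom n2$ triangles. Falgas-Ravry et al. conjectured a formula for $\tau$, whose first piece is as follows.

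\begin{Conjecture}[Falgas-Ravry, Markstr\"om and Zhao \cite{FMZ}]\label{conj}
If $\frac12\le\rho\le\frac{11}{18}$, then $\tau(\rho)=\frac32\left(\rho-\frac12\right)$.
\end{Conjecture}

We confirm it for all $\rho$ close to $1/2$ in Section 6. Before that, Section 2 reduces counting copies of $F$ to counting seeds, Section 3 collects some lemmas, and Theorems \ref{main} and \ref{exact} are proved in Sections 4 and 5.

\section{Decomposition of the copies of $F$}

The decomposition family of $F$, in the sense of Simonovits \cite{Sim74}, consists of $K_{1,k}$ and $kK_2$: these are the minimal graphs which create $F$ when placed in one class of a large $T_p(n)$. Seeds are the mixtures of the two which arise when several classes contain edges. For $p=2$, they are the configurations excluded in the proof of Theorem \ref{turan} in \cite{EFGG}. In this section we show that they also govern the number of copies of $F$.

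For an $n$-vertex graph $G$ with a partition $V_1,\ldots,V_p$, let $n_i=|V_i|$, $e_i=e(G[V_i])$ and $M=\sum_ie_i$, and let $\mu$ be the number of missing pairs. Let $d^*(v)$ and $\mu(v)$ be the numbers of inner edges and missing pairs at $v$, and let $\nu_r(v)$ be the number of $r$-matchings of inner edges seen by $v$. If $e(G)=t_p(n)+m$, then
\begin{equation}\label{edges}
M=m+\mu+\theta,\quad\text{where}\quad 0\le\theta=t_p(n)-\sum_{i<l}n_in_l=\frac12\sum_i(n_i-s)^2-O(1).
\end{equation}
For $\eta\ge1/n$, the partition is {\it $\eta$-good} if $|n_i-s|$, $d^*(v)$ and $\mu(v)$ are at most $\eta n$ for all $i$ and $v$. The {\it weight} of a seed of type $j$ is $s^{a+j}$. Thus the total weight of all seeds is
$$S(G)=\sum_{v}\sum_{j=0}^k\binom{d^*(v)}{j}\nu_{k-j}(v)\,s^{a+j}.$$
A copy of $F$ {\it grows from} a seed if they have the same center and the $k$ edges of the seed lie in the $k$ cliques of the copy, one in each.

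\begin{Lemma}\label{seeds}
Suppose the partition is $\eta$-good and $\eta$ is small enough. Then every copy of $F$ grows from a seed, and the following hold for each seed $\sigma$ of weight $w$.

(1) At most $(1+O(\eta))w$ copies grow from $\sigma$.

(2) At least $(1-O(\eta))w$ copies grow from $\sigma$ and from no other seed.

(3) If $L$ is a set of vertices disjoint from $\sigma$, then $O(w|L|/n)$ of the copies growing from $\sigma$ meet $L$.

\noindent In particular, $\N(G)=(1+O(\eta))S(G)$.
\end{Lemma}

\pf Take a copy with center $v$. Each of its cliques has $p+1$ vertices and so contains an inner edge. Choose this edge at $v$ if possible. If this is impossible, then $v$ is the only vertex of the clique in its class, and $v$ sees the chosen edge. Hence the chosen edges form a seed.

Let $\sigma$ have type $j$ and center $v$. To obtain a $K_{p+1}$ from $v$ and an edge of $\sigma$, we must add $p-1$ vertices if the edge is at $v$, and $p-2$ otherwise. In both cases this is the number of classes not yet met. Altogether $a+j$ vertices are added, which gives (3). At most $(s+\eta n)^{a+j}$ choices give each clique one vertex from every class it has not yet met. In any other choice, an added vertex is joined to another vertex of its clique by an inner edge, so there are $O(\eta n^{a+j})$ such choices. This gives (1).

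For (2), choose the vertices one at a time from the classes not yet met. Each must be unused and adjacent to at most $p$ earlier vertices in other classes, which leaves $s-O(\eta n)$ possibilities. The inner edges of the resulting copy are exactly those of $\sigma$, and its center is unique as $k\ge2$. So the copy determines $\sigma$ and all the choices. $\hfill\blacksquare$

\medskip
We shall also use a cruder estimate. Let $\kappa(v)$ be the number of copies of $K_{p+1}$ containing $v$, and let $\N_v$ be the number of copies of $F$ with center $v$. Each such clique shares a second vertex with at most $pn^{p-1}$ of them. Therefore, in any graph,
\begin{equation}\label{kappa}
\big(\kappa(v)-kpn^{p-1}\big)_+^k\le k!\,\N_v\le\kappa(v)^k.
\end{equation}

\section{Preliminaries}

The first lemma combines the graph removal lemma with the Erd\H{o}s--Simonovits stability theorem. Starting from these two results, and then exchanging an expensive edge for a cheap one, is the approach of \cite{Mub,PY,KMP}.

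\begin{Lemma}[see \cite{KS,Sim68}]\label{stab}
If an $n$-vertex graph has at least $t_p(n)$ edges and $o(n^{kp+1})$ copies of $F$, then it has a partition into $p$ classes with $o(n^2)$ inner edges.
\end{Lemma}

\begin{Lemma}\label{delete}
Let $m\ge1$ and $r\ge0$. If an $n$-vertex graph $G$ has $t_p(n)+m+r$ edges and a partition with $M$ inner edges, then $h(n,m)\le(1-r/M)\N(G)$.
\end{Lemma}

\pf By (\ref{edges}), $M>r$. Delete a uniformly random set of $r$ inner edges. Every copy of $F$ has an inner edge, so it survives with probability at most $1-r/M$. $\hfill\blacksquare$

\begin{Lemma}\label{interp}
Each $b_j$ is convex and nondecreasing, and $b_j(z)\le z^j$. On any bounded interval, the functions $y\mapsto\lambda^{-j}b_j(\lambda y)$ are bounded and Lipschitz, uniformly in $\lambda>0$.
\end{Lemma}

\pf We have $b_0=1$. For $j\ge1$, $b_j(0)=0$ and the right derivative of $b_j$ at $z$ is $\binom{\lfloor z\rfloor}{j-1}$, which is nonnegative, nondecreasing and at most $z^{j-1}$. Hence the right derivative of $\lambda^{-j}b_j(\lambda y)$ is at most $y^{j-1}$. $\hfill\blacksquare$

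\medskip
If $p=2$ and $2\lambda x_1,2\lambda x_2\le1$, then the terms of $\Psi_\lambda(x)$ with $j\ge2$ vanish, and
\begin{equation}\label{f}
k!\,\Psi_\lambda(x)=f(x_1,x_2):=x_1^k+x_2^k+2k\big(x_1x_2^{k-1}+x_2x_1^{k-1}\big).
\end{equation}

\begin{Lemma}\label{split}
Let $\phi(u)=f\big(\frac{1+u}2,\frac{1-u}2\big)$. The minimum of $\phi$ on $[0,1]$ is attained only at $u=1$ if $k\le4$, and only at $u=0$ if $k\ge5$. In the latter case, $\phi''(0)>0$.
\end{Lemma}

\pf If $x_1+x_2=1$, then $f=2k(x_1^{k-1}+x_2^{k-1})-(2k-1)(x_1^k+x_2^k)$. Expanding, we get
$$\phi(u)=2^{1-k}\sum_{j\text{ even}}\binom kj(2k+1-4j)u^j.$$
The coefficients are positive for $j<j_0=(2k+1)/4$ and negative for $j>j_0$. So $u^{1-j_0}\phi'(u)$ is strictly decreasing for $u>0$, and $\phi$ has no local minimum in $(0,1)$. Now $\phi(1)=1$, while $\phi(0)=(4k+2)/2^k$ is larger than $1$ for $k\le4$ and smaller than $1$ for $k\ge5$. Finally, the coefficient of $u^2$ has the sign of $2k-7$. $\hfill\blacksquare$

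\medskip
For real vectors ${\bf n}=(n_1,\ldots,n_p)$ and ${\bf e}=(e_1,\ldots,e_p)$, define
$$Q_i({\bf n},{\bf e})=\sum_{r}r_i\prod_{l:\,r_l=1}n_l\prod_{l:\,r_l=2}e_l,$$
where $r$ runs over the vectors in $\{0,1,2\}^p$ with sum $p+1$. In a graph with no missing pair, $Q_i$ counts the pairs $(v,K)$ in which $v\in V_i$ and $K$ is a $K_{p+1}$ containing $v$ with at most two vertices in each class. If all $n_l=s$ and all $e_l=m/p$, then $Q_i=sD$.

\begin{Lemma}\label{symm}
For every $C>0$ there is a $\delta>0$ with the following property. Suppose $0<m\le\delta n^2$, $\sum_in_i=n$, $\sum_i(n_i-s)^2\le Cm$, all $e_i\ge0$ and $\sum_ie_i=m+\frac12\sum_i(n_i-s)^2$. Then
$$\sum_in_i^{1-k}Q_i({\bf n},{\bf e})^k\ge nD^k.$$
\end{Lemma}

\pf Put $\varepsilon=\sqrt m/s\le p\sqrt\delta$, and write $n_i=s(1+\varepsilon w_i)$ and $e_i=m(1+|w|^2/2)z_i$. Then $(w,z)$ lies in the compact convex set
$$\mathcal K=\Big\{(w,z):~\sum_iw_i=0,~|w|^2\le C,~z_i\ge0,~\sum_iz_i=1\Big\}.$$
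A vector $r$ with $j$ entries equal to $2$ has $j\ge1$ and $p+1-2j$ entries equal to $1$, and $m^js^{p+1-2j}=ms^{p-1}\varepsilon^{2j-2}$. Hence the sum in the lemma equals $s(ms^{p-2})^kR_\varepsilon(w,z)$, where $R_\varepsilon(w,z)$ is smooth in $(\varepsilon,w,z)$ for $\varepsilon$ near $0$, and
$$R_0(w,z)=\big(1+|w|^2/2\big)^k\sum_i(1+z_i)^k.$$
On $\mathcal K$, the function $R_0$ has a unique minimum, at the point $P$ where $w=0$ and all $z_i=1/p$. Its Hessian at $P$ is positive definite along $\mathcal K$. As $\varepsilon\to0$, $R_\varepsilon$ and its first two derivatives converge uniformly to those of $R_0$. So for small $\varepsilon$, all points of minimum of $R_\varepsilon$ lie in a convex neighborhood of $P$ on which $R_\varepsilon$ is strictly convex, and there is only one of them. Both $R_\varepsilon$ and $\mathcal K$ are invariant under permutations of the indices, so this point is $P$. At $P$ the sum equals $nD^k$. $\hfill\blacksquare$

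\section{The proof of Theorem \ref{main}}

\subsection{Upper bound of $h(n,m)$}

For (1), identify the classes of a cheapest $m$-pattern with subsets of the classes of $T_p(n)$, and replace the graph induced on these vertices by the pattern. The resulting graph $G$ has $t_p(n)+m$ edges, and its partition is $O_m(1/n)$-good. Every vertex outside the pattern sees all inner edges outside its own class, so $S(G)=c(m)s^{a+1}+O_m(n^a)$. Lemma \ref{seeds} gives the upper bound. If $c(m)=0$, then $G$ has no seed and is $F$-free, contrary to Theorem \ref{turan}.

For (2), take nonnegative integers $e_1,\ldots,e_p$ with sum $m=o(n^2)$. In the $i$-th class of $T_p(n)$, place a graph with $e_i$ edges whose degrees differ by at most one. The partition is $o(1)$-good, and
$$S(G)\le\sum_i\sum_jn_i\,b_j(2e_i/n_i)\frac{(m-e_i)^{k-j}}{(k-j)!}\,s^{a+j}.$$
By Lemmas \ref{seeds} and \ref{interp}, it follows that
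\begin{equation}\label{order}
h(n,m)=O(n^{a+1}m^k)\quad\text{for all }1\le m=o(n^2).
\end{equation}
If $m\to\infty$, choose $e_i=x_im+O(1)$, where $x$ attains $\Phi(m/s)$. The same lemmas give $\N(G)\le(\Phi(m/s)+o(1))s^{a+1}m^k$.

For (3), take two disjoint sets of size $\lfloor n_i/2\rfloor$ in the $i$-th class of $T_p(n)$. Split the pairs between them into perfect matchings, and add $e_i=m/p+O(1)$ of these pairs as edges, one matching after another. This is possible if $\delta$ is small. No class contains a triangle, and $d^*(v)\le(1+o(1))2e_i/n_i$ for $v\in V_i$. Hence $\kappa(v)\le(1+o(1))Q_i/n_i=(1+o(1))D$ for every $v$, and (\ref{kappa}) gives the upper bound.

\subsection{Lower bound of $h(n,m)$}

Consider any sequence of optimal graphs $G$ with $n\to\infty$ and $g(k)<m=o(n^2)$. By Theorem \ref{turan}, $\N(G)>0$. Choose a partition of $G$ with $M$ minimum. Since $a+1+2k=kp+1$, (\ref{order}) and Lemma \ref{stab} give $M=o(n^2)$. By (\ref{edges}), $\mu=o(n^2)$ and $n_i=s+o(n)$. The next two claims show that the partition is $o(1)$-good.

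\begin{Claim}\label{c1}
$\max_vd^*(v)=o(n)$.
\end{Claim}

\pf Suppose that $d^*(v)\ge\varepsilon n$ along a subsequence, where $\varepsilon>0$ is fixed. By the choice of the partition, $v$ has at least $\varepsilon n$ neighbors in each class, so $\kappa(v)\ge(\varepsilon n)^p-\mu n^{p-2}$. By (\ref{kappa}), $\N_v=\Omega_\varepsilon(n^{kp})$. Thus some edge at $v$ lies in $\Omega_\varepsilon(n^{kp-1})$ copies of $F$. Moreover, (\ref{order}) forces $m\ge n$.

From $m\ge n$, (\ref{kappa}) and (\ref{order}), we get $\sum_u\kappa(u)^k=O\big(n(n^{p-2}m)^k\big)$. H\"older's inequality then gives $\sum_u\kappa(u)^{k-1}=O\big(n(n^{p-2}m)^{k-1}\big)$. A copy of $F$ created by adding one new edge consists of a center $u$, $k-1$ cliques of $G$ containing $u$, and $p$ further vertices which, together with $u$, span the new edge. So there are $O\big(n^p\sum_u\kappa(u)^{k-1}\big)$ such copies in total, over all nonadjacent pairs. There are $\Omega(n^2)$ nonadjacent pairs, so one of them creates only
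$$O\big(n^{p-1}(n^{p-2}m)^{k-1}\big)=o(n^{kp-1})$$
copies. Adding this pair and deleting the edge found above decreases $\N(G)$, a contradiction. $\hfill\square$

\begin{Claim}\label{c2}
$\max_v\mu(v)=o(n)$.
\end{Claim}

\pf Let $\eta\to0$ so slowly that $\eta\ge1/n$, $M\le\eta^3n^2$, $|n_i-s|\le\eta n$ and $d^*(v)\le\eta n/4$ for all $i$ and $v$. Let $L=\{v:\mu(v)\ge\eta n\}$ and $\ell=|L|$. Since $\mu\le M$, we have $\ell\le2\eta^2n$. Suppose $\ell\ge1$. Obtain $G'$ from $G$ by deleting all inner edges meeting $L$ and adding all missing pairs meeting $L$. The partition of $G'$ is $\eta$-good, and
$$r:=e(G')-e(G)\ge\ell\eta n/2-\ell\eta n/4=\ell\eta n/4.$$

A seed of $G'$ with center in $L$ has type $0$, and its matching is seen by at least $s/2$ vertices of the same class. So these seeds have total weight at most $(2\ell/s)S(G')$. All other seeds are disjoint from $L$. By Lemma \ref{seeds}, only $O(\ell/n)\N(G')$ copies of $F$ in $G'$ meet $L$. The other copies lie in $G$, so $\N(G')\le(1+O(\ell/n))\N(G)$. As $G'$ has at most $\eta^3n^2$ inner edges, Lemma \ref{delete} gives
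$$h(n,m)\le\Big(1-\frac{\ell}{4\eta^2n}\Big)\big(1+O(\ell/n)\big)\N(G)<\N(G),$$
a contradiction. $\hfill\square$

\begin{Claim}\label{c3}
$M=O(m)$, and for every $Z\subseteq V(G)$,
\begin{equation}\label{small}
\sum_{v\in Z}d^*(v)\le k|Z|+O\big(m(|Z|/n)^{1-1/k}\big).
\end{equation}
\end{Claim}

\pf By Claims \ref{c1} and \ref{c2}, Lemma \ref{seeds} and (\ref{order}), $S(G)=O(n^{a+1}m^k)$. The seeds of type $k$ give $\sum_v\binom{d^*(v)}k=O(m^kn^{1-k})$. Since $d^k\le k^k\binom dk$ for $d\ge k$, (\ref{small}) follows from H\"older's inequality. In particular, $d^*(v)\le k+m$ for every $v$. If $M\ge4kp(k+m)$, then the class with most edges contains at least $(M/2p)^k/k!$ different $k$-matchings. Each is seen by at least $s/2$ vertices. Hence $S(G)=\Omega(n^{a+1}M^k)$, which gives $M=O(m)$. $\hfill\square$

\medskip
We now prove the three lower bounds.

\medskip
(1) Let $m$ be fixed. By Claim \ref{c3} and (\ref{edges}), $M$, $\mu$, $\theta$ and all $|n_i-s|$ are bounded. There is no seed of type at least $2$, because $S(G)=O_m(n^{a+1})$. Let $W$ be the set of ends of inner edges and missing pairs. Deleting $\theta$ inner edges from $G[W]$ leaves an $m$-pattern. Each class has $s-O_m(1)$ vertices outside $W$, and these see all inner edges in the other classes. Hence $S(G)\ge c(m)s^{a+1}-O_m(n^a)$. Now apply Lemma \ref{seeds} with $\eta=O_m(1/n)$.

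\medskip
(2) Let $m\to\infty$. By (\ref{small}), $\max_vd^*(v)=o(m)$. Let $q(v)$ be the sum of $d^*(u)$ over all $u$ such that $uv$ is missing. A vertex $v\in V_i$ sees at least $M-e_i-q(v)$ inner edges. Since $\mu\le M=O(m)$,
$$\sum_vq(v)=\sum_ud^*(u)\mu(u)\le\min\{2\mu\cdot o(m),~2M\cdot o(n)\}=o\big(m\min\{m,n\}\big).$$
So there is a set $Z$ of size $o(\min\{m,n\})$ outside which $q(v)=o(m)$ uniformly. By (\ref{small}), $\sum_{v\in Z}d^*(v)=o(m)$.

Put $x_i=e_i/m$ and $\lambda=m/s$. The $x_i$ are bounded, and their sum is at least $1$. Choosing matchings greedily, we get for $v\in V_i\setminus Z$ and $0\le r\le k$ that
$$\nu_r(v)\ge\frac{m^r}{r!}\Big(\sum_{l\ne i}x_l\Big)^r-o(m^r).$$
The set $V_i\setminus Z$ has $(1+o(1))s$ vertices, and the average of $d^*$ on it is $\lambda(2x_i+o(1))$. By Lemma \ref{interp} and Jensen's inequality,
$$s^j\sum_{v\in V_i\setminus Z}\binom{d^*(v)}j\ge sm^j\big(\lambda^{-j}b_j(2\lambda x_i)-o(1)\big).$$
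Combining these two estimates with Lemma \ref{seeds}, we have
\begin{equation}\label{lower}
\N(G)\ge\big(\Psi_\lambda(x)-o(1)\big)s^{a+1}m^k.
\end{equation}
As $\Psi_\lambda$ is nondecreasing in each variable, $\Psi_\lambda(x)\ge\Phi(\lambda)$, and (2) follows.

\medskip
(3) Claims \ref{c1}--\ref{c3} hold for every sequence with $g(k)<m=o(n^2)$, and the constant in Claim \ref{c3} depends only on $k$ and $p$. Hence there is a constant $C$ with the following property: for each $\eta>0$ there is a $\delta>0$ such that, for large $n$ and $g(k)<m\le\delta n^2$, every optimal graph has an $\eta$-good partition with $M\le Cm$. Fix a small $\eta$. Take such a $\delta$, small enough also for Lemma \ref{symm} with the constant $2C+1$, and let $m/n\to\infty$.

Suppose we add all missing pairs to $G$. Each of them then lies in $O(\eta n^{p-1})$ copies of $K_{p+1}$, since one of the other $p-1$ vertices of such a clique is an end of an inner edge of the clique. On the other hand, $Q_i({\bf n},{\bf e})=\Omega(Mn^{p-1})$ for each $i$. Thus in $G$, for small $\eta$,
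$$\sum_{v\in V_i}\kappa(v)\ge Q_i({\bf n},{\bf e})-O(\eta\mu n^{p-1})\ge\Big(1-\frac\mu M\Big)Q_i({\bf n},{\bf e})\ge Q_i({\bf n},{\bf e}'),$$
where ${\bf e}'=(1-\mu/M){\bf e}$. The last step holds because every monomial of $Q_i$ has positive degree in ${\bf e}$. The entries of ${\bf e}'$ sum to $m+\theta$, so $Q_i({\bf n},{\bf e}')/n_i=\Omega(mn^{p-2})$, which is of larger order than $n^{p-1}$. By (\ref{kappa}) and Jensen's inequality,
$$k!\,\N(G)\ge(1-o(1))\sum_in_i^{1-k}Q_i({\bf n},{\bf e}')^k.$$
By (\ref{edges}), the hypotheses of Lemma \ref{symm} hold after multiplying ${\bf e}'$ by a factor $1+O(1/m)$. This changes each $Q_i$ by a factor $1+o(1)$. Therefore $k!\,\N(G)\ge(1-o(1))nD^k$, and Theorem \ref{main} is proved. $\hfill\blacksquare$

\section{The proof of Theorem \ref{exact}}

Here $p=2$, $a=0$ and $s=n/2$. It is enough to prove the conclusion for all late terms of an arbitrary sequence of optimal graphs $G$ with $m\to\infty$ and $m=o(n)$. Take the partition from Section 4.2, with $e_1\ge e_2$, and write $N=\N(G)=\Theta(nm^k)$.

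Since $m/s\to0$, (\ref{f}) applies. Compare (\ref{lower}) with the upper bound in Theorem \ref{main}(2). As $f$ is homogeneous, Lemma \ref{split} gives
\begin{equation}\label{limit}
\Big(\frac{e_1}m,\frac{e_2}m\Big)\to\begin{cases}(1,0)&\text{if }k\le4,\\(\frac12,\frac12)&\text{if }k\ge5.\end{cases}
\end{equation}
Thus $\mu=o(m)$ by (\ref{edges}). Applying (\ref{small}) to the set of ends of missing pairs, we find that every vertex sees all but $o(m)$ of the edges in the other class. Recall also that $\max_vd^*(v)=o(m)$.

\begin{Claim}\label{c4}
Every edge of $G$ lies in at most $(k+o(1))N/e_1+O(ne_2^{k-1})=O(nm^{k-1})$ copies of $F$.
\end{Claim}

\pf Since $m=o(n)$, there are $x,y\in V_1$ meeting no inner edge or missing pair. By the optimality of $G$, it suffices to bound the number of copies created by adding $xy$. In a new copy, $xy$ is the only inner edge of its triangle, so the copy grows from a seed containing $xy$. Such seeds with center $x$ or $y$ have total weight $O(ne_2^{k-1})$.

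For $v\in V_2$ and $1\le r\le k$, each $(r-1)$-matching seen by $v$ in $G$ extends to an $r$-matching seen by $v$ in $(1-o(1))e_1$ ways. Hence $\nu_{r-1}(v)\le(k+o(1))\nu_r(v)/e_1$. So the new seeds with center in $V_2$ have total weight at most $(k+o(1))S(G)/e_1$. The claim follows from Lemma \ref{seeds}. $\hfill\square$

\begin{Claim}\label{c5}
If $k\le4$, then $e_2=0$ and $d^*(v)\le k-1$ for all $v$. If $k\ge5$, then the inner edges form a matching. In both cases, $\mu=0$.
\end{Claim}

\pf Let $k\le4$, so that $N=(1+o(1))sm^k/k!$. Suppose $uv$ is an edge in $V_2$. The seeds of type $1$ containing $uv$ with center $u$ or $v$ show that $uv$ lies in at least
$$(2-o(1))\frac{sm^{k-1}}{(k-1)!}=(2k-o(1))\frac Nm$$
copies. This contradicts Claim \ref{c4} and (\ref{limit}). If $d^*(v)\ge k$, then a seed of type $k$ gives an edge in $\Omega(n^k)$ copies, which again contradicts Claim \ref{c4}.

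Let $k\ge5$. If $d^*(v)\ge2$, then by (\ref{limit}), two inner edges at $v$ belong to $\Omega(m^{k-2})$ seeds of type $2$. So they lie in $\Omega(n^2m^{k-2})$ copies, contrary to Claim \ref{c4}.

Finally, suppose there is a missing pair, and add it to $G$. It lies in $O(1)$ triangles, so there are $O(1)$ choices for this triangle and the center of a new copy. If $k\le4$, then the center is in $V_2$, and each other triangle is determined by an inner edge. If $k\ge5$, then at most one other triangle contains the inner edge at the center. It can be chosen in at most $n$ ways, and each of the rest is determined by an inner edge. In both cases there are $O(nm^{k-2})$ new copies. By Lemma \ref{delete}, $h(n,m)\le(1-1/M)(N+O(nm^{k-2}))<N$, a contradiction. $\hfill\square$

\medskip
Suppose $k\le4$. By Claim \ref{c5}, $N$ is $n_2$ times the number of $k$-matchings in $G[V_1]$, and $e_1=m+\theta$. Deleting $\theta$ random edges from $G[V_1]$ shows that $N\ge n_2(1+\theta/m)\psi_k(m)$. If $n_2=\lfloor n/2\rfloor-b$ with $b\ge1$, then $\theta\ge b$, and $n_2\theta/m>b$ as $n_2>m$. Hence $N\ge\lfloor n/2\rfloor\psi_k(m)$ in all cases. Equality is obtained by placing a graph which attains $\psi_k(m)$ in a class of $T_2(n)$ of size $\lceil n/2\rceil$. This proves (1).

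Suppose $k\ge5$. By Claim \ref{c5},
\begin{equation}\label{count}
N=\sum_{i=1}^2\left\{n_{3-i}\binom{e_i}k+2e_i\binom{e_{3-i}}{k-1}(n_{3-i}-2k+2)\right\}.
\end{equation}
If $|n_1-n_2|\ge2$, then $\theta\ge|n_1-n_2|/2$. Placing the same two matchings in $T_2(n)$ gives a graph with $\theta$ more edges and $N+O(\theta m^k)$ copies. Since $m^k=o(N/M)$, Lemma \ref{delete} gives $h(n,m)<N$, a contradiction. So $|n_1-n_2|\le1$ and $e_1+e_2=m$.

Write $e_1=m/2+z$ and $e_2=m/2-z$, and regard (\ref{count}) as a polynomial $N(z)$. It equals $sm^k/k!$ times a polynomial in $2z/m$ whose coefficients tend to those of $\phi$. By Lemma \ref{split}, $N''(z)=\Omega(nm^{k-2})$ for $z=o(m)$. The odd part of $N(z)$ has the factor $n_1-n_2$, so $N'(0)=O(m^{k-1})=o(nm^{k-2})$. It follows that $N(z)>N(z-1)$ whenever $1\le z=o(m)$. By (\ref{limit}) and the optimality of $G$, we get $e_1=\lceil m/2\rceil$.

If $e_1=e_2+1$, then the coefficient of $n_2$ in (\ref{count}) minus that of $n_1$ is
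$$3\binom{e_2}{k-1}-2e_2\binom{e_2}{k-2}<0.$$
Hence $n_2\ge n_1$, and (2) follows. $\hfill\blacksquare$

\section{Remark on Conjecture \ref{conj}}

Take $k=2$ and the corresponding $\delta$ in Theorem \ref{main}. Let $G$ have $n$ vertices and $t_p(n)+m$ edges, where $m/n\to\infty$ and $m\le\delta n^2$. By (\ref{kappa}) and Theorem \ref{main}(3), $\sum_v\kappa(v)^2\ge(1-o(1))nD^2$. So some vertex of $G$ lies in at least $(1-o(1))D$ copies of $K_{p+1}$. The last construction of Section 4.1 shows that this is best possible.

For $p=2$ and edge density $\rho$, we have $m=(\rho-\frac12+o(1))\binom n2$ and $D=3m/2$. Therefore
$$\tau(\rho)=\frac32\Big(\rho-\frac12\Big)\quad\text{for }\frac12\le\rho\le\frac12+\delta,$$
and Conjecture \ref{conj} is true on this interval. Our $\delta$ comes from a compactness argument and is not explicit. We have not settled the rest of Conjecture \ref{conj}, nor the value of $h(n,m)$ for $m>\delta n^2$.

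\end{document}
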